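\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[framemethod=tikz]{mdframed}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\val}{\mathsf{val}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\title{Vertex Connectivity with Vertex Costs:\\ Survivable Network Design via Fault Tolerant Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of buying a cheapest set of vertices that joins every pair $s,t$ by $r(s,t)\le k$ internally disjoint paths. Using a sampling argument from fault tolerant (FT) design, we determine its approximability up to a constant factor, for every fixed $k$, in two settings.

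\paragraph{General Graphs:}
For $q$ terminals, the best known ratio is $O(k^4\log^2 q)$, obtained by combining Chuzhoy and Khanna [ToC'12] with Nutov [TALG'12]. The lower bound is $\Omega(\log q)$, and it was matched only for $k\le 2$. We give a deterministic $O(\log q)$-approximation for every fixed $k$.

\paragraph{Planar and Minor-Free Graphs:}
Chekuri, Ene and Vakilian [TALG'21] obtained a constant ratio for $k\le 2$, while for $k\ge3$ the known ratio is logarithmic. We give a constant ratio for every fixed $k$ on every proper minor-closed class.

\medskip
Both bounds are relative to the natural linear program. Our algorithms never sample. FT-sampling enters only in the analysis, where it needs no union bound over the fault sets.
\end{abstract}

\section{Introduction}
In many networks, the routers are both the parts that one pays for and the parts that fail. This leads to the \emph{node-weighted vertex-connectivity survivable network design} problem. The input is an undirected graph $G$ with nonnegative costs on its vertices (and possibly on its edges), and a requirement $r(s,t)\in\{0,\dots,k\}$ for each pair of vertices. The goal is a cheapest subgraph with $r(s,t)$ internally vertex-disjoint $s$-$t$ paths for every pair. A vertex with a positive requirement is a \emph{terminal}, and $q$ is the number of terminals. We focus on constant $k$.

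\subsection{General Graphs}
\paragraph{A Brief History.}
\emph{(I) Upper Bounds:} Klein and Ravi \cite{KR} gave an $O(\log q)$-approximation for $k=1$, and Nutov \cite{Nut10} extended it to $k=2$. For larger $k$, the known approach passes through \emph{element connectivity}, where the paths may share terminals. That problem has ratio $2$ for edge costs \cite{FJW} and $O(k\log q)$ for vertex costs \cite{Nut12} (see also \cite{Fuk}). Chuzhoy and Khanna \cite{CK} reduced vertex connectivity to $O(k^3\log q)$ instances of element connectivity. The resulting ratios are $O(k^3\log q)$ for edge costs and $O(k^4\log^2q)$ for vertex costs. Constant ratios were found recently for the spanning problem with edge costs \cite{BN,kCS}. For arbitrary pairs, recent work still lists \cite{CK} as the best available \cite{LMT}.

\emph{(II) Lower Bounds:} Already for $k=1$ the problem contains set cover \cite{KR}, so a ratio of $o(\log q)$ is impossible unless $\mathrm{P}=\mathrm{NP}$ \cite{DS}. The ratio must also grow with $k$ \cite{CCK}.

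\paragraph{The Second Logarithm.}
One logarithm in $O(k^4\log^2 q)$ is forced by set cover. The other comes from sampling. The reduction of \cite{CK} draws random sets of terminals until, for every pair and every set of fewer than $k$ faults, some sample contains the pair and avoids the faults. No family of constant size has this property. Whether the second logarithm is necessary has, to our knowledge, remained open for every $k\geq3$.

\subsection{Planar and Minor-Free Graphs}
The set cover barrier disappears in planar graphs. Demaine, Hajiaghayi and Klein \cite{DHK} gave a constant ratio for $k=1$ on every proper minor-closed class. On these classes, Chekuri, Ene and Vakilian \cite{CEV} obtained ratio $O(k)$ for edge and element connectivity, and a constant ratio for vertex connectivity with $k\le2$. For $k\ge3$ one again has to apply \cite{CK}, which gives $O(k^4\log q)$.

\subsection{Our Results}
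\paragraph{A Tight Bound for General Graphs.}
We remove the second logarithm. For fixed $k$, this is optimal up to a constant factor.
\begin{mdframed}
\begin{theorem}\label{thm:general}
Node-weighted vertex-connectivity survivable network design has a deterministic $2^{O(k^2)}\log q$-approximation that runs in time $n^{O(k)}$.
\end{theorem}
\end{mdframed}

\paragraph{A Constant for Minor-Free Graphs.}
Say that $G$ has \emph{minor density} at most $\gamma\ge1$ if each of its simple minors with $N$ vertices has at most $\gamma N$ edges. Planar graphs have $\gamma=3$, and $K_h$-minor-free graphs have $\gamma=O(h\sqrt{\log h})$ \cite{Tho}.
\begin{mdframed}
\begin{theorem}\label{thm:minor}
On graphs of minor density at most $\gamma$, the problem has a deterministic $2^{O(k^2)}\gamma$-approximation that runs in time $n^{O(k)}$.
\end{theorem}
\end{mdframed}
Both theorems also bound the integrality gap. We do not obtain a polynomial dependence on $k$, so the earlier bounds remain better when $k$ is large. See Table~\ref{tab}.

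\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
 & \textbf{Graphs} & \textbf{Requirements} & \textbf{Ratio}\\\hline
\cite{KR,Nut10} & General & $k\le2$ & $O(\log q)$\\\hline
\cite{CK,Nut12} & General & Any & $O(k^4\log^2q)$\\\hline
This Work & General & $k=O(1)$ & $O(\log q)$\\\hline
\cite{DHK,CEV} & Minor-free & $k\le2$ & $O(1)$\\\hline
\cite{CK,CEV} & Minor-free & Any & $O(k^4\log q)$\\\hline
This Work & Minor-free & $k=O(1)$ & $O(1)$\\\hline
\end{tabular}
\caption{Approximation ratios for vertex connectivity with vertex costs.}\label{tab}
\end{table}

\paragraph{The Approach.}
Our starting point is the FT-sampling technique \cite{WY,DK}, in the form isolated by Parter \cite{Par} for computing small cuts. A random set contains a given small set $A$, and avoids a given small set $B$, with probability depending only on their sizes. Parter uses a family of samples that serves all pairs $(A,B)$. We use one sample at a time, and only to count objects that each come with their own fault set. Bodwin and Patel \cite{BP} analyzed greedy spanners in this spirit.

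The objects come from a primal-dual process in the style of \cite{AKR,GW,WGMV}. It grows sets, called moats, that pay for the edges leaving them. The new feature is that every fault set has its own view of these payments: it accepts only payments from one nested chain of moats that it does not touch. FT-sampling shows that the moats are almost nested, and that their payments suffice to buy a solution (Section~\ref{sec:moats}). It remains to handle costly vertices that are adjacent to many moats. In general graphs we buy such vertices, much like the spiders of \cite{KR} (Section~\ref{sec:general}). In minor-free graphs we show, building on the counting idea of \cite{DHK}, that they carry little fractional weight (Section~\ref{sec:minor}).

\paragraph{Notation.}
Two sets are \emph{incomparable} if neither contains the other. A \emph{chain} is a multiset of sets ordered by inclusion. By Dilworth's theorem, a finite multiset with no $m+1$ pairwise incomparable members splits into $m$ chains.

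\paragraph{The Linear Program.}
We subdivide every edge and move its cost to the new vertex. This raises the minor density by at most $2$. Now $G=(V,E)$ has $n$ vertices, all costs $c_v$ are on vertices, and no two terminals are adjacent. Every solution contains the terminals, so we may assume that they cost zero. Let $x\in[0,1]^V$ minimize $\sum_v c_vx_v$ subject to $x(Z)\ge r(s,t)$ for every $Z\subseteq V\setminus\{s,t\}$ that separates $s$ from $t$. This is a polynomial-size flow program. Let $\LP$ be its value. If $\LP=0$ we buy the support of $x$, so assume $\LP>0$.

\section{Covering Small Cuts with Fault Tolerant Moats}\label{sec:moats}

\paragraph{Warm Up: Two Counting Lemmas.}
We use FT-sampling in the following form.
\begin{lemma}[FT-Sampling]\label{lem:sample}
Let $(A_i,B_i)$, $i\in I$, be pairs of disjoint sets with $|A_i|\le a$ and $|B_i|\le b$. There is $I'\subseteq I$ with $|I'|\ge|I|/(3(b+1)^a)$ such that $A_i\cap B_j=\emptyset$ for all $i,j\in I'$.
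\end{lemma}
\begin{proof}
Sample each element independently with probability $p=1/(b+1)$. Let $I'$ contain the indices $i$ for which the sample contains $A_i$ and avoids $B_i$. Each index qualifies with probability at least $p^a(1-p)^b\ge p^a/3$.
\end{proof}
In particular, if each index \emph{blocks} at most $b$ others, then a $1/(3(b+1))$ fraction of the indices are mutually unblocked. (Take $A_i=\{i\}$.)

The second lemma is a form of Marx's anti-isolation lemma (see \cite{PW}). It follows from the bound on important separators \cite{Marx,CLL}: for nonadjacent vertices $z,z'$ there is a list of at most $4^k$ vertex separators of size at most $k$, such that for every $z$-$z'$ separator $S$ with $|S|\le k$, some listed separator leaves $z$ in a component that contains the component left by $S$.
\begin{lemma}\label{lem:anti}
Let $Y_1,\dots,Y_m$ be connected vertex sets of a graph, each with fewer than $k$ outside neighbors. Suppose each $Y_i$ has a vertex $w_i$ that lies in no other $Y_j$. Then every vertex lies in at most $\eta:=k4^k$ of the sets.
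\end{lemma}
\begin{proof}
Assume all the sets contain $z$. Add a vertex $z'$ and new paths $w_i,w_i',z'$. The old neighbors of $Y_i$ together with $w'_i$ form a $z$-$z'$ separator of size at most $k$, which leaves $z$ in the component $Y_i$. The corresponding listed separator leaves $w_i$ connected to $z$, so it contains $w_i'$. The list contains at most $k4^k$ vertices in total.
\end{proof}

\paragraph{Reduction to Augmentation.}
We maintain a set $V_0$ of bought vertices, which includes the terminals, and work in stages $\lambda=0,\dots,k-1$. When stage $\lambda$ begins, $G[V_0]$ has $\min\{r(s,t),\lambda\}$ disjoint paths for every pair. The \emph{demand pairs} are those with $r(s,t)>\lambda$ that have exactly $\lambda$ paths.

Let $J$ be the graph with vertex set $V$ and the edges of $G[V_0]$. The other edges of $G$ are \emph{links}. From now on, $N(A)$ is the set of $J$-neighbors of $A$ outside $A$. We write $N[A]=A\cup N(A)$ and $A^*=V\setminus N[A]$. A set $A$ is \emph{violated} if $|N(A)|=\lambda$ and some demand pair has one vertex in $A$ and the other in $A^*$. A link \emph{covers} $A$ if it joins $A$ to $A^*$. By Menger's theorem, the stage is complete once we buy the endpoints of links that cover all violated sets.

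For violated sets $A,B$, their \emph{corner} has inner side $A\cap B$, outer side $A^*\cup B^*$, and boundary
\[\partial(A,B)=(N(A)\cap N[B])\cup(N[A]\cap N(B)).\]
It \emph{separates} a demand pair that has one vertex on each side. It is \emph{tight} if it separates a demand pair and $|\partial(A,B)|\le\lambda$. The following facts are standard.
\begin{fact}\label{fact}
(a) Suppose $|F|=\lambda$ and $F$ separates a demand pair $s,t$ in $J$. Then the components $X,Y$ of $s,t$ in $J-F$ satisfy $N(X)=N(Y)=F$. In particular, if $A$ is violated, then so is $A^*$, and $(A^*)^*=A$.

(b) If the corner of $A,B$ is tight, then $A\cap B$ is violated and $(A\cap B)^*=A^*\cup B^*$.

(c) If the corner of $A,B$ and the corner of $A^*,B^*$ each separate a demand pair, then both are tight.
\end{fact}
\begin{proof}
Each of the $\lambda$ disjoint $s$-$t$ paths contains exactly one vertex of $F$, which gives (a). A boundary that separates a demand pair has size at least $\lambda$, so (b) follows from (a). For (c), note that $|\partial(A,B)|+|\partial(A^*,B^*)|=2\lambda$.
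\end{proof}

\paragraph{Scaling the Costs.}
If $A$ is violated and $Z\subseteq V\setminus V_0$ meets every link that covers $A$, then $N(A)\cup Z$ separates a demand pair in $G$. Hence $x(Z)\ge1$.

For the duration of a stage, we delete the vertices outside $V_0$ that cost more than $2n\cdot\LP$. Their total $x$-value is at most $1/2$, so doubling $x$ restores the inequality. We then replace $c_v$ by $\lfloor nc_v/\LP\rfloor+1$ for $v\notin V_0$, and by $0$ for $v\in V_0$. Costs outside $V_0$ are now integers in $[1,2n^2+1]$, and $\sum_vc_vx_v\le L:=4n$. A set of scaled cost $\alpha L$ has true cost at most $4\alpha\cdot\LP$.

The \emph{price} of a link $e=uv$ is $\ell(e)=c_u+c_v\ge1$. Let $Z(A)$ consist of one endpoint of maximum cost from each link covering $A$. Then $Z(A)\cap V_0=\emptyset$, and
\begin{equation}\label{eq:lp}
x(Z(A))\ge1\qquad\text{for every violated set }A.
\end{equation}

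\paragraph{The Moat Process.}
The process runs in steps $\tau=1,2,\dots$, with $J$ fixed. In each step it \emph{raises} some pairwise disjoint violated sets, called \emph{moats}. A set raised in several steps is counted once per step. Between steps, links may be declared \emph{free}, and they stay free.

For a link $e$ and a vertex set $F$, let $\val_\tau(e,F)$ be the size of a largest chain of moats that were raised before step $\tau$, are covered by $e$, and avoid $F$. The top of such a chain is a \emph{support} of $e$ for $F$. It contains an endpoint of $e$, and $\val_\tau(e,F')\ge\val_\tau(e,F)$ for every $F'$ that avoids it. If $e$ is free or the value is $0$, we take the support to be empty.

The \emph{view} $\Gamma_\tau(F)$ is obtained from $J$ by adding the free links and the links with $\val_\tau(e,F)\ge\ell(e)$, and then deleting $F$. Views only gain edges over time. At step $\tau$ we use the following terms.
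\begin{itemize}
\item A set $F$ of size $\lambda$ is \emph{active} if some demand pair, disjoint from $F$, is disconnected in $\Gamma_\tau(F)$. The two components containing such a pair are \emph{sides}. An inclusion-minimal side is a \emph{core}.
\item A violated set $A$ is \emph{open} if no edge of $\Gamma_\tau(N(A))$ joins $A$ to $A^*$. Every side is open, and every open set contains a side.
\item $\cU_\tau$ is the family of violated sets $D$ such that, for every $w\in D^*$, some open set $A\supseteq D$ has $w\in A^*$.
\end{itemize}
The family $\cU_\tau$ contains all open sets and shrinks over time. By Fact~\ref{fact}(b), it contains the intersection of any two members whose corner is tight.

\begin{mdframed}
\textbf{Step $\tau$.} Choose a maximal family of pairwise disjoint cores, and let $a_\tau$ be its size. In each chosen core, raise one inclusion-minimal member of $\cU_\tau$.
\end{mdframed}
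Since $\cU_\tau$ shrinks, a moat is never a proper subset of an earlier moat. For each moat $D$, fix a demand pair with $s\in D$ and $t\in D^*$. The component $X$ of $s$ in $J-N(D)$ is the \emph{main part} of $D$.

\paragraph{Running Time.}
A step takes $n^{O(k)}$ time when there are polynomially many earlier moats. Values are longest chains, and there are at most $n^k$ views to compute. Given $D$ and $w$, we can test whether some open $A\supseteq D$ has $w\in A^*$ by trying every view and every demand pair. To find the minimal members of $\cU_\tau$, try every $F$ of size $\lambda$ and every terminal $s\notin F$. Start with the component $D$ of $s$ in $J-F$. While some $w\notin D\cup F$ fails the test, add the component of $w$ in $J-F$ to $D$. Every member of $\cU_\tau$ with boundary $F$ that contains $s$ contains the result, and a violated result belongs to $\cU_\tau$. So the violated results include all the minimal members.

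\subsection{Moats Are Almost Nested}

\begin{lemma}\label{lem:split}
Let $D$ be a moat raised at step $\tau$ or earlier, with main part $X$.

(a) If $A$ is open at step $\tau$ and $N(A)\cap X=\emptyset$, then $D\subseteq A$ or $D\subseteq A^*$.

(b) If $F$ is active at step $\tau$ and $F\cap D=\emptyset$, then $D$ lies in one component of $\Gamma_\tau(F)$.
\end{lemma}
\begin{proof}
(a) The sets $A,A^*$ were open when $D$ was raised. By symmetry assume $X\subseteq A^*$, so that $N(D)=N(X)$ misses $A$. Take a demand pair with $s'\in A$ and $t'\in A^*$.

If $s'\in D$, the corner of $A,D$ separates this pair and has boundary inside $N(A)$. It is tight, so $A\cap D\subseteq D\setminus X$ contradicts the minimality of $D$.

Hence $s'\in D^*$. The component $X'$ of $s'$ in $J-N(A)$ lies in $A$, so it misses $N(D)$ and lies in $D^*$. Therefore $N(A)=N(X')$ misses $D$. The corner of $A^*,D$ then has boundary inside $N(D)$, and it separates the pair of $D$. It is tight, so $D\subseteq A^*$ by minimality.

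(b) Suppose $D$ meets two components. We can divide all components into two groups that separate these two, and also separate a disconnected demand pair. Either group is an open set that contradicts (a).
\end{proof}

Let $R_\tau$ contain, for each core $C$ chosen at step $\tau$, the set $N(C)$ and one vertex of its moat. Then $|R_\tau|\le ka_\tau$.

\begin{lemma}\label{lem:basic}
(a) If $F$ is active at step $\tau$ and a component $K$ of $\Gamma_\tau(F)$ misses $F'$, then $K$ is connected in $\Gamma_\tau(F')$.

(b) Every side at step $\tau$ meets $R_\tau$.

(c) A link $e$ covers at most $\ell(e)$ members of any chain of moats.
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:split}(b), the support of each link of $K$ lies in $K$. So it avoids $F'$, and the link is present in $\Gamma_\tau(F')$.

(b) A side contains a core $C'$, which meets some chosen core $C$. If $C'$ misses $N(C)$, then $C'\subseteq C$ by (a). In that case $C'=C$, and it contains the moat of $C$.

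(c) Let $D$ be the last raised member covered by $e$, say at step $\tau$. It contains the earlier ones. Since $D\in\cU_\tau$, the link $e$ covers some open $A\supseteq D$. So $\val_\tau(e,N(A))<\ell(e)$, and there are fewer than $\ell(e)$ earlier ones.
\end{proof}

\begin{lemma}[Bounded Width]\label{lem:width}
Among any pairwise incomparable moats, at most $\omega=2^{O(k)}$ contain a given vertex.
\end{lemma}
\begin{proof}
\emph{Step 1: at most $\eta_1:=3k^2\eta$ of the main parts contain a given vertex $v$.}
Apply Lemma~\ref{lem:sample} to the moats whose main parts contain $v$, keeping the pair of $D$ and avoiding $N(D)$. A $1/(3k^2)$ fraction remains, in which no pair meets any boundary. Let $D,D'$ remain, with pairs $(s,t),(s',t')$, where $D$ was raised first, at step $\tau$. Both lie in $\cU_\tau$.

Suppose that $s\in D'$ or $s'\in D$. Then the corner of $D,D'$ separates a demand pair. If $t\in D'^*$ or $t'\in D^*$, so does the corner of $D^*,D'^*$. By Fact~\ref{fact}(c) and minimality we get $D\subseteq D'$, a contradiction.

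So $t\in D'$ and $t'\in D$. Take $A\supseteq D'$ with $t'\in A^*$ that is open when $D'$ is raised, and hence at step $\tau$. The corner of $D,A^*$ separates $t'$ from $s'$, and the corner of $D^*,A$ separates $t$ from $s$. Thus $D\cap A^*\in\cU_\tau$. This set misses $v$, again contradicting minimality.

Therefore $s\notin D'$ and $s'\notin D$. By Lemma~\ref{lem:anti}, at most $\eta$ moats remain.

\smallskip
\emph{Step 2.} Let $D_0,D_1,\dots,D_m$ be pairwise incomparable moats containing $u$, with main parts $X_i$. Let $D_0$ be the last one, raised at step $\tau$ in the core $C$. All views below are taken at step $\tau$.

For $i\ge1$, some vertex of $D_i$ lies in $D_0^*$, or lies in $N(D_0)$ and so has a neighbor in $D_0^*$. In both cases there is an open $A_i\supseteq D_0$ with $D_i\not\subseteq A_i$. Since $u\in D_i\cap A_i$, Lemma~\ref{lem:split}(a) shows that $F_i:=N(A_i)$ contains a vertex $y_i\in X_i$.

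Take a demand pair separated by $A_i$. Let $K_i\subseteq A_i^*$ be the side containing its vertex in $A_i^*$, and let $Y_i\subseteq K_i$ be the component of that vertex in $J-F_i$. Since $N(Y_i)=F_i$, the vertex $y_i$ has a neighbor $w_i\in Y_i$. We now thin out the indices three times.
\begin{enumerate}
\item Discard the at most $k\eta_1$ indices for which $X_i$ meets $N(C)$. The rest have $D_i\subseteq C$ by Lemma~\ref{lem:split}(a).
\item Each $F_j$ meets at most $k\eta_1$ main parts. By Lemma~\ref{lem:sample}, keep a $1/(3(k\eta_1+1))$ fraction with $F_j\cap X_i=\emptyset$ for $i\ne j$. Then $D_i\subseteq A_j$, so $y_i\in A_j$ and $w_i\notin K_j$.
\item By Lemma~\ref{lem:anti}, each $F_j$ now meets at most $k\eta$ of the sets $Y_i$. Keep a $1/(3(k\eta+1))$ fraction with $F_j\cap Y_i=\emptyset$ for $i\ne j$.
\end{enumerate}
Let $i\ne j$ remain. The set $Y_i$ is connected in $J-F_j$ and contains $w_i\notin K_j$. So $Y_i$ misses $K_j\cup F_j$, and hence $F_i=N(Y_i)$ misses $K_j$. By Lemma~\ref{lem:basic}(a), $K_j$ lies in one component of $\Gamma_\tau(F_i)$. Since $w_j\notin K_i$, the sides $K_i$ and $K_j$ are disjoint.

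If $k$ indices remain, some $K_j$ misses $N(C)$. Its vertex $w_j$ is a $J$-neighbor of $y_j\in C$, so $w_j\in C$. By Lemma~\ref{lem:basic}(a), $K_j\subseteq C$. But $u\in C\setminus K_j$, which contradicts that $C$ is a core. Hence $m\le k\eta_1+9k(k\eta_1+1)(k\eta+1)$.
\end{proof}

A moat covered by a link contains one of its two endpoints. So Lemmas~\ref{lem:basic}(c) and~\ref{lem:width} and Dilworth's theorem give
\begin{equation}\label{eq:load}
\text{every link $e$ covers at most $2\omega\,\ell(e)$ moats.}
\end{equation}
By \eqref{eq:lp}, every moat is covered by some link. Therefore the process runs out of open sets after polynomially many steps.

\subsection{From Moats to Links}

\begin{lemma}\label{lem:primal}
Suppose the process runs for $\tau^*$ steps, and then further links are declared free so that no set is open. These last links may be arbitrary vertex pairs. Then we can compute a set $I$ of links with $\ell(I)\le2^{O(k^2)}\sum_{\tau\le\tau^*}a_\tau$, such that every violated set is covered by $I$ or by a free link.
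\end{lemma}

Within this subsection, ``free'' means free at the end. We go through the steps backwards and maintain \emph{deposits} $\pi(e)\ge0$, initially zero. The invariant for $\tau$ is that every violated set $A$ is covered by a link $e$ that is free or satisfies
\[\pi(e)+\val_\tau(e,N(A))\ge\ell(e).\]
It holds for $\tau^*+1$. Suppose it holds for $\tau+1$. Given a set $S$ of links, call $e$ \emph{$S$-visible for $F$} if it is free or $\pi(e)+\val_{\tau'}(e,F)\ge\ell(e)$, where $\tau'=\tau+1$ for $e\in S$ and $\tau'=\tau$ otherwise.

Choose an inclusion-minimal $S$ such that every violated $A$ is covered by a link that is $S$-visible for $N(A)$. The set of all links has this property. Add $1$ to the deposit of each link of $S$. A chain has at most one moat from each step, so $\val_{\tau+1}\le\val_\tau+1$, and the invariant holds for $\tau$.

Since $\val_1=0$, we may finally take $I=\{e:\pi(e)\ge\ell(e)\}$. Its price is at most the sum of all deposits. So Lemma~\ref{lem:primal} follows once we show that $|S|\le2^{O(k^2)}a_\tau$ in each step.

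\paragraph{Witnesses.}
Fix $\tau$ and $S$. By minimality, each $g\in S$ has a violated set, with boundary $F_g$, that no $(S\setminus\{g\})$-visible link covers. Let $H_g$ be $J$ together with the links that are $(S\setminus\{g\})$-visible for $F_g$, with $F_g$ deleted. It contains $\Gamma_\tau(F_g)$ and disconnects a demand pair, so $F_g$ is active at step $\tau$. By the choice of $S$, adding $g$ reconnects this pair. Hence $g$ joins two components of $H_g$ that each contain a side.

Moreover, $\val_{\tau+1}(g,F_g)>\val_\tau(g,F_g)$. So the support of $g$ is a moat $D_g$ of step $\tau$ that avoids $F_g$. Write $g=u_gw_g$ with $u_g\in D_g$, and let $Q_g$ be the component of $w_g$ in $H_g$. Lemma~\ref{lem:split}(b) and the definition of supports give the following, for distinct $g,h\in S$.
\begin{description}
\item[(P1)] $D_g$ misses $F_g\cup Q_g$. If $D_g$ misses $F_h$, then it lies in one component of $H_h$, and $g$ is an edge of $H_h$ unless $w_g\in F_h$.
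\item[(P2)] The support of a link $e$ of $H_g$ lies in the component of $H_g$ that contains $e$. If $e\ne h$, and $F_h$ misses this support and both ends of $e$, then $e$ is an edge of $H_h$. In particular, if $Q_g$ misses $F_h\cup\{u_h\}$, then it is connected in $H_h$.
\end{description}
Call $\cA\subseteq S$ \emph{independent} if $D_g$ misses $F_h\cup Q_h$ for all $g,h\in\cA$.

\begin{claim}\label{cl:local}
If $\cA$ is independent, then every vertex lies in $Q_g$ for at most $\xi=2^{O(k^2)}$ links $g\in\cA$.
\end{claim}
\begin{proof}
Assume that all $Q_g$ contain $z$ and that $|\cA|\ge2$. For distinct $g,h\in\cA$ we have $w_g\notin Q_h$, since otherwise (P1) would give $u_g\in Q_h$. Also, $h$ is not an edge inside $Q_g$, since $u_h\notin Q_g$.

Follow a path from $w_g$ to $z$ in $H_g$. List, in order, the components of $J-F_g$ that it visits and the supports of the links between them. All these sets lie in $Q_g$. Some listed set meets $F_h$ for some $h\in\cA$, since otherwise (P2) would put $w_g$ in $Q_h$ for every $h\in\cA$. Let $O_g$ be the first such set. The earlier sets avoid all the fault sets of $\cA$. So (P2) and Lemma~\ref{lem:split}(b) give, for $h\neq g$,
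\begin{equation}\label{eq:obs}
F_h\cap O_g=\emptyset\ \Longrightarrow\ O_g\text{ lies in the component of $w_g$ in $H_h$}\ \Longrightarrow\ O_g\cap Q_h=\emptyset.
\end{equation}

Next we show that every vertex lies in at most $\mu:=\eta+\omega$ of the sets $O_g$.
\begin{itemize}
\item Suppose $O_g$ is a component of $J-F_g$, and let $z_g$ be the vertex where the path enters it. For $h\ne g$, either $z_g\in F_h$ or $z_g$ is connected to $w_g$ in $H_h$. So $z_g\notin Q_h\supseteq O_h$. Lemma~\ref{lem:anti} applies to these sets.
\item Suppose $O_g$ and $O_h$ are moats with $g\ne h$ and $O_g\subseteq O_h$. Then $O_g$ lies in $Q_h$ and misses $F_h$, contradicting \eqref{eq:obs}. So these moats are pairwise incomparable, and Lemma~\ref{lem:width} applies.
\end{itemize}
Thus each $F_h$ meets at most $k\mu$ of the sets $O_g$. It follows that for at least half of the links $g$, the set $O_g$ meets at most $2k\mu$ fault sets. For each such $g$, pick $h$ and a vertex $y\in F_h\cap O_g$. Then $y\in Q_g$, and by \eqref{eq:obs}, $y$ lies in at most $2k\mu+1$ of the sets $Q_{g'}$, $g'\in\cA$. Each $h$ is picked at most $k\mu$ times, so at least $|\cA|/(2k\mu)$ distinct links $h$ obtain such a vertex $y_h$.

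Call a fault \emph{idle} for a family if it lies in none of that family's sets $Q_g$. Let $h$ block $g'$ when $y_h\in Q_{g'}$. Lemma~\ref{lem:sample} gives a subfamily of size at least $|\cA|/\rho$, where $\rho=6k\mu(2k\mu+2)$, in which every $y_h$ has become idle. Idle faults stay idle in subfamilies.

If $|\cA|\ge2\rho^k$, we can repeat this $\lambda$ times and reach a family of size at least $2$ in which all faults are idle. This contradicts the existence of $O_g$. Take $\xi=2\rho^k$.
\end{proof}

The last part splits along balanced cuts, as is done for connectivity-preserving sparsifiers \cite{Cha}. Set $\kappa=2k+2$, $\psi(R)=\max\{1,|R|-2k-1\}$, and $\beta=\kappa(3k+4\kappa)\xi$. Note that $|R|\le\kappa\,\psi(R)$.

\begin{claim}\label{cl:global}
If $S'\subseteq S$, and $R$ meets both $D_g$ and $Q_g$ for every $g\in S'$, then $|S'|\le\beta\,\psi(R)$.
\end{claim}
\begin{proof}
We use induction on $|S'|$. First suppose that for some $h\in S'$, both $V_1=Q_h$ and $V_2=V\setminus Q_h$ contain at least $\kappa$ vertices of $R$. Let $W=F_h\cup\{u_h\}$ and $R^i=(R\cap V_i)\cup W$. Assign each $g\in S'\setminus\{h\}$ to a part $i\in\{1,2\}$ as follows.
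\begin{itemize}
\item If $D_g$ meets $W$, choose $i$ with $w_g\in V_i$.
\item Otherwise, by (P1), we can choose $i$ with $D_g\subseteq V_i$ and $w_g\in V_i\cup W$.
\end{itemize}
In both cases $D_g$ meets $R^i$. So does $Q_g$: it either meets $W$, or lies inside $V_i$ by (P2). Since $|R^1|+|R^2|\le|R|+2k$, we have $\psi(R^1)+\psi(R^2)\le\psi(R)-1$. Applying induction to the two parts gives the claim.

Otherwise, every $g\in S'$ has $|R\cap Q_g|<\kappa$ (first type) or $|R\setminus Q_g|<\kappa$ (second type).

Fix $z\in R$ and consider the links of the first type with $z\in Q_g$. The distinct moats $D_h$, $h\in S'$, are disjoint, and each meets $R$. Fewer than $k$ of them meet $F_g$. Any other one that meets $Q_g$ lies inside it, so there are fewer than $\kappa$ of those. Apply Lemma~\ref{lem:sample} with the moats as elements, keeping $D_g$ and avoiding the moats that meet $F_g\cup Q_g$. This leaves an independent family. By Claim~\ref{cl:local}, there are at most $3(k+\kappa)\xi$ such links for each $z$.

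Now fix a moat $D$ and consider the links of the second type with $D_g=D$. They are independent by (P1). Each $Q_g$ contains at least $\max\{1,|R|-\kappa+1\}\ge|R|/\kappa$ vertices of $R$. By Claim~\ref{cl:local} there are at most $\kappa\xi$ such links, and there are at most $|R|$ choices of $D$.

In total, $|S'|\le(3k+4\kappa)\xi|R|\le\beta\,\psi(R)$.
\end{proof}

By Lemma~\ref{lem:basic}(b), Claim~\ref{cl:global} applies to $S'=S$ and $R=R_\tau$. This gives $|S|\le\beta ka_\tau$ and proves Lemma~\ref{lem:primal}.

\paragraph{What Remains.}
We must compare the number of moats with $L$. This is immediate when only the edges of the input carry cost. In that case we put all original vertices in $V_0$, every other vertex meets two links, and \eqref{eq:lp} and \eqref{eq:load} bound the number of moats by $4\omega L$. With vertex costs the argument fails, because one vertex may lie in $Z(D)$ for many disjoint moats $D$. Along a chain, however, it does work.

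\begin{lemma}\label{lem:chain}
Suppose each link $e$ covers at most $\Lambda\,\ell(e)$ members of a chain of violated sets. Then each vertex $v$ lies in $Z(A)$ for at most $4\Lambda c_v$ members $A$.
\end{lemma}
\begin{proof}
Among the members with $v\in Z(A)\setminus A$, take the smallest. It is covered by a link $uv$ with $c_u\le c_v$, and this link covers all of them. Among the members with $v\in Z(A)\cap A$, take the largest. It is covered by a link $vw$ with $c_w\le c_v$, and this link covers all of them. Both links have price at most $2c_v$.
\end{proof}

\section{A Logarithmic Ratio for General Graphs}\label{sec:general}

\begin{lemma}\label{lem:halve}
Suppose $R$ meets every violated set. We can buy vertices of total cost $2^{O(k^2)}L$ and find a set $R'$, with $|R'|\le|R|/2$, that meets every set that is still violated.
\end{lemma}
This implies Theorem~\ref{thm:general}. In each stage, start with $R$ equal to the set of terminals and apply the lemma $O(\log q)$ times, updating $V_0$ and $J$ after each application. Inequality \eqref{eq:lp} continues to hold. The $k$ stages cost $2^{O(k^2)}\log q\cdot\LP$ in total.

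\paragraph{The Algorithm.}
Call the vertices of $R$ \emph{anchors}, and set
\[M=5k\omega,\qquad T=\lceil32kML/|R|\rceil,\qquad m(v)=M\lceil c_v/T\rceil.\]
Since $|R|\le n\le L$, we have $T|R|\le33kML$. Run a new moat process, and stop as soon as a step $\tau$ would have $ka_\tau\le|R|/2$. Every moat is violated, so we can assign to it an anchor that it contains. In particular, $a_\tau\le|R|$. A moat is \emph{light} if its core contains at most $4k$ anchors.

After each \emph{block} of $T$ steps, put the light moats of that block in a pool. Repeat the following as long as some vertex $v$ lies in $Z(D)$ for $m(v)$ pairwise incomparable moats $D$ of the pool. Such moats can be found by computing a maximum antichain.
\begin{enumerate}
\item Buy $v$, and call these $m(v)$ moats \emph{attached} to $v$.
\item For each of them that does not contain $v$, choose a link $uv$ with $u\in D$. Buy $u$ and declare the link free.
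\item Mark the anchors assigned to these moats as \emph{used} in this block. Remove from the pool every moat whose assigned anchor is used.
\end{enumerate}

When the process stops at step $\tau$, let $R'=R_\tau$. Declare all pairs of vertices of $R'$ to be free links. These \emph{fictitious} links are not bought. If $A$ is open, both $A$ and $A^*$ meet $R'$ by Lemma~\ref{lem:basic}(b), so no set remains open. Buy the endpoints of the set $I$ given by Lemma~\ref{lem:primal}.

\paragraph{Correctness.}
A set that is violated after these purchases was also violated before them. It is covered by no link whose endpoints are bought. Hence a fictitious link covers it, and it meets $R'$. Also, $|R'|\le ka_\tau\le|R|/2$.

\paragraph{The Number of Blocks.}
\begin{claim}\label{cl:used}
Every complete block uses at least $|R|/(8k)$ anchors.
\end{claim}
\begin{proof}
Each step has more than $|R|/(2k)$ disjoint cores, and fewer than $|R|/(4k)$ of them contain more than $4k$ anchors. So the pool starts with at least $T|R|/(4k)\ge8ML$ moats.

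Consider the final pool. Its moats with $v\in Z(D)$ split into fewer than $m(v)$ chains. Each chain has at most $T$ members, and at most $4c_v$ members by Lemmas~\ref{lem:basic}(c) and~\ref{lem:chain}. So there are at most $m(v)\min\{T,4c_v\}\le4Mc_v$ such moats. By \eqref{eq:lp}, the size of the final pool is at most
\[\sum_Dx(Z(D))\le4M\sum_vc_vx_v\le4ML.\]
At least $T|R|/(8k)$ moats were therefore removed. An anchor lies in at most $T$ moats of a block.
\end{proof}

\begin{claim}\label{cl:once}
Every anchor is used in at most $\omega$ blocks.
\end{claim}
\begin{proof}
Let $D$ be attached to $v$, and let $D'\supseteq D$ be raised in a later block, in the core $C$. We show that $D'$ is not light. Since $v\notin V_0$, we have $v\notin N(C)$. The vertex $v$ lies in $D$ or is joined to $D$ by a free link, so $v\in C$.

At least $M$ pairwise incomparable moats are attached to $v$. By Lemma~\ref{lem:width}, at most $(k-1)\omega$ of them meet $N(C)$. Each of the others lies in one component of the view of $N(C)$, by Lemma~\ref{lem:split}(b). This is the component of $v$, namely $C$. So at least $(4k+1)\omega$ of these moats lie in $C$. Each contains an anchor, and an anchor lies in at most $\omega$ of them. Hence $C$ has more than $4k$ anchors.

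It follows that moats attached in different blocks are incomparable. Lemma~\ref{lem:width} bounds the number of those that contain a given anchor.
\end{proof}
By the two claims, there are at most $B:=8k\omega$ complete blocks.

\paragraph{The Cost.}
The process raises at most $(B+1)T|R|=2^{O(k)}L$ moats. By Lemma~\ref{lem:primal}, the endpoints of $I$ cost $2^{O(k^2)}L$.

Next consider the purchases after one block. The $m(v)$ moats attached to $v$ have at least $m(v)/\omega$ distinct assigned anchors, none of them used earlier in the block. So $\sum_vm(v)\le\omega|R|$ over the vertices $v$ bought in item 1. Each of these costs $c_v\le Tm(v)$.

A vertex $u\notin V_0$ bought in item 2 is isolated in $J$ but lies in a core. So it is an endpoint of a link $e$ in some view. If $e$ is free, then $u$ was already bought. Otherwise $c_u\le\ell(e)\le BT$, since a value never exceeds the number of steps taken.

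Each block thus costs at most $\omega|R|(B+1)T$, and all blocks together cost $2^{O(k)}L$. This proves Lemma~\ref{lem:halve}.

\section{A Constant Ratio for Minor-Free Graphs}\label{sec:minor}

Let the subdivided graph have minor density at most $\gamma$.

\paragraph{The Algorithm.}
Before the first stage, buy every vertex with $x_v\ge1/(32\gamma)$, at a cost of at most $32\gamma\cdot\LP$. After the doubling of $x$, every $v\notin V_0$ has $x_v<1/(16\gamma)$. In each stage, run the moat process without free links until no set is open. Then buy the endpoints of the set $I$ from Lemma~\ref{lem:primal}. Theorem~\ref{thm:minor} follows from the next lemma.

\begin{lemma}\label{lem:minor}
The process raises $O(k^2\omega\gamma L)$ moats.
\end{lemma}

\paragraph{From Moats to a Laminar Family.}
One more FT-sample puts us in the setting of element connectivity, where cuts can be uncrossed as in \cite{FJW}.

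\begin{claim}\label{cl:laminar}
If the process raises $m$ moats, there is a laminar multiset $\cA$ of at least $m/(3k^2)$ violated sets, each connected in $G$, such that every link $e$ covers at most $2\omega\,\ell(e)$ members.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:sample} to the moats, keeping the pair of $D$ and avoiding $N(D)$. Let $U$ be the union of the remaining pairs. Let $\mathcal F$ be the family of violated sets $A$ that separate a demand pair inside $U$ and have $N(A)\cap U=\emptyset$. The remaining moats belong to $\mathcal F$ and satisfy the bound on links by \eqref{eq:load}. Among all multisets from $\mathcal F$ of this size that satisfy the bound, choose $\cA$ to minimize $\sum|A|$ and, subject to that, to maximize $\sum|A|^2$.

Each member $A$ is connected in $G$. Otherwise, replace it by the component of $G[A]$ that contains its terminal. This set is in $\mathcal F$, and every link covering it covers $A$.

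Suppose $A,B\in\cA$ intersect and are incomparable. The vertices of their two pairs lie in the sets $A\cap B$, $A\cap B^*$, $A^*\cap B$ and $A^*\cap B^*$, and they meet each of $A,A^*,B,B^*$. So two opposite corners each contain one of these vertices and separate its pair. By Fact~\ref{fact}, either $A\cap B$ and $A\cup B=(A^*\cap B^*)^*$ both lie in $\mathcal F$, or $A\cap B^*$ and $A^*\cap B$ both do.

Replace $A,B$ by these two sets. A link that covers one of the new sets covers $A$ or $B$, and a link that covers both covers both $A$ and $B$. So the bound on links is preserved. The first replacement keeps $\sum|A|$ and increases $\sum|A|^2$. The second decreases $\sum|A|$. Both contradict the choice of $\cA$.
\end{proof}

\paragraph{Crowded Vertices.}
Regard copies of the same set in $\cA$ as nested in some order. A minimal member has \emph{height} $1$, and any other member has height one more than the largest height below it. Members of equal height are disjoint, and a member of height at least $i$ contains one of height $i$. Let $b_i$ be the number of members of height $i$, and set $p=\lceil4\gamma+2\rceil$.

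Call $(A,v)$ \emph{crowded} if $v\in Z(A)\setminus A$, and $v$ has $G$-neighbors in $p$ pairwise disjoint members whose height is at least that of $A$.

\begin{claim}\label{cl:crowd}
At most $8\gamma b_i$ crowded pairs $(A,v)$ have $A$ of height $i$.
\end{claim}
\begin{proof}
We grow $b_i$ disjoint connected \emph{regions}, starting from the members of height $i$. Process the higher members $A$ by increasing height. While some vertex of $A$ is unassigned, add an unassigned vertex of $A$ to a region that contains one of its neighbors in $A$. This is possible because $A$ is connected. By laminarity, each vertex of a member $A$ of height at least $i$ ends up in a region that started inside $A$.

Let $d(v)$ be the number of regions that contain a neighbor of $v$. If $v$ is in a crowded pair of height $i$, then $d(v)\ge p$, and $v$ is in at most $d(v)$ such pairs.

Select each region independently with probability $1/2$, and contract the selected ones. For $v$ outside the selected regions, let $d'(v)$ be the number of selected regions adjacent to it. Apply the density bound to the bipartite minor formed by the selected regions and the vertices with $d'(v)>\gamma$. This gives
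\[\sum_v\max\{0,d'(v)-\gamma\}\le\gamma b_i,\]
where the sum ranges over the vertices outside the selected regions.

A vertex lies outside the selected regions with probability at least $1/2$. Conditioned on this, $d'(v)$ has mean at least $(d(v)-1)/2$. If $d(v)\ge p$, the expected contribution of $v$ is therefore at least $\frac12\bigl(\frac{d(v)-1}{2}-\gamma\bigr)\ge d(v)/8$. Hence $\sum_{v:\,d(v)\ge p}d(v)\le8\gamma b_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
Fix $v$, and consider the members $A$ with $v\in Z(A)$ for which $(A,v)$ is not crowded. Those containing $v$ form a chain. Among the others, no $p$ are pairwise disjoint, since the lowest of these $p$ would form a crowded pair with $v$. So all these members split into $p$ chains, and by Lemma~\ref{lem:chain} there are at most $8p\omega c_v$ of them. Summing \eqref{eq:lp} over $\cA$ and using Claim~\ref{cl:crowd},
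\[|\cA|\le\sum_{A\in\cA}x(Z(A))\le8p\omega\sum_vc_vx_v+\frac1{16\gamma}\cdot8\gamma\sum_ib_i\le8p\omega L+\frac{|\cA|}2.\]
Thus $|\cA|\le16p\omega L$. By Claim~\ref{cl:laminar}, the process raises at most $48k^2p\omega L$ moats.
\end{proof}

\end{document}
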